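# Asymptotically Optimal Size-Based Scheduling in Heavy Traffic for Resource Sharing Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study resource sharing networks with several bottlenecks and general job size distributions. The controller may preempt any job, and may know the job sizes exactly, partly, or not at all. We determine the minimal long run average holding cost in heavy traffic to first order, for every network topology, and we construct policies that attain it. Our tail condition admits bounded and rapidly varying tails, and power tails with finite variance. The order of growth of the cost is decided by a bottleneck basis of the incidence matrix. The constant is the value of a Brownian control problem whose running cost depends on the path of the workload. Two consequences do not depend on the topology. When the spare capacity is of order $1/r$, knowing the sizes lowers the optimal cost by the factor $\log r$ for exponential sizes, and by the factor $\alpha^{\alpha/(\alpha-1)}$ for power tails of index $\alpha>2$.

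## 1. Introduction

Massoulié and Roberts [15] introduced resource sharing networks as a model for file transfers. Jobs of $J$ types arrive to $I$ resources, and a job in service draws on several resources at once. The controller chooses service rates so as to keep a linear holding cost small. Harrison, Mandayam, Shah and Yang [11] asked for policies that achieve, in heavy traffic, a benchmark called the Hierarchical Greedy Ideal (HGI). Budhiraja and Johnson [6] found such policies for exponential job sizes, assuming local traffic and a ranking of the job types. In [7] they removed the ranking and the exponential assumption. Budhiraja, Conroy and Johnson [4] proved that a Brownian control problem (BCP) bounds the long run cost from below. Those policies are therefore asymptotically optimal when the workload cost function is monotone.

In these works the jobs of one type are served in order of arrival, or are indistinguishable. This leaves out the main tool of scheduling theory, which is to favor jobs that are close to completion. For one server, the shortest remaining processing time rule (SRPT) is optimal when sizes are known [16], and the Gittins rule is optimal when they are not [8]. The gain over first-in-first-out (FIFO) service can change the order of growth of the cost [12, 14].

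In a network these rules can be unstable even at low load [19]. Using SRPT within each type improves a given policy [1], but it does not tell us how to share capacity between types. Heavy traffic optimality has been proved for multiserver queues [9, 17] and, in the closest earlier work [21], for generalized switches with known, bounded sizes under complete resource pooling and an independence assumption. All of these proofs compare the system with one pooled server. With several bottlenecks this comparison can miss even the order of the optimal cost (Example 5.5). To our knowledge, neither the order nor the constant was known in that case.

This paper determines both. Let $V^r$ be the optimal cost, over all non-anticipating policies, when the spare capacity is of order $1/r$. Theorems 4.3 and 4.4 show that
$$V^r\sim \Psi\,\frac{r}{s^r}.$$
Each job type has a size scale, namely the size above which its jobs carry load $1/r$. The number $s^r$ is the largest $s$ such that the types of scale at least $s$ span the column space of the incidence matrix. The constant $\Psi\in(0,\infty)$ is the value of a BCP. For light tails this is the classical BCP. For power tails its cost depends on the past of the workload, because a backlog is cheap only if it was built up slowly enough to consist of large jobs. The policies that attain $\Psi$ use a discretized Gittins order within each type, and a finite table to divide capacity between types.

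We now comment on the conditions. Local traffic, a ranking, monotonicity and resource pooling are not needed, and different types may have very different tails. We assume Poisson arrivals, finite variance, and a tail condition (Condition 2.3) of the kind used in [9, 12, 14]. Infinite variance is not covered. As in [6, 11], and unlike [9, 21], a single job may receive the whole rate of its type. The table may be large, and we make no claim about computing it efficiently.

The proofs have three steps. We first express the number of jobs through truncated workloads. This follows the prevailing charge argument of Weber [20] and the work integral identity of [17]. Coupled reflected processes indexed by job size were used for a single SRPT queue in [2]. We next show that any sequence of policies has a stationary limit, and that this limit can be cut down to a finite table at almost no cost. Finally we implement the table in the network. Here we use discrete review [10], safety stocks [3, 6], geometric size classes as in [21], and Kingman's inequality [13]. When sizes are hidden, the controller does not see the noise that drives the table. We give the table a sample from the posterior distribution instead, an idea that goes back to Thompson [18]. A two-sided comparison with a BCP was carried out in [5] for discounted costs in a different class of networks, without size-based service.

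The paper is organized as follows. Sections 2 and 3 describe the network and the BCP. Section 4 gives the policy and the main results, and Section 5 gives examples. Sections 6–9 contain the three steps above, and Section 10 completes the proofs. An appendix contains two estimates for reflected processes.

Vector inequalities are componentwise, $\iota(t)=t$, and $\kappa$ denotes a finite constant, independent of $r$, that may change from line to line. Estimates are asserted for all large $r$. For a path $f$ with $f(0)=0$ and $a\ge0$, let
$$\Gamma^a(f)(t)=\sup_{0\le s\le t}\,[f(t)-f(s)-a(t-s)].$$
This is the Skorohod reflection of $f-a\iota$. We use the elementary relations $\Gamma^{a+a'}(f+g)\le\Gamma^a(f)+\Gamma^{a'}(g)$ and $\Gamma^a(\Gamma^0(f))=\Gamma^a(f)$.

## 2. General Background

Let $K$ be an $I\times J$ matrix with nonnegative entries and no zero row, and let $C$ be the vector of capacities. A vector $y\in\mathbb R_+^J$ of service rates is feasible if $Ky\le C$. The rate $y_j$ may be divided in any way among the jobs of type $j$, and preemption is free.

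In the $r$-th network, which starts empty, jobs of type $j$ arrive as a Poisson process of rate $\lambda_j^r$. Each job carries an independent copy of a pair $(L_j,S_j)$ whose law does not depend on $r$. Here $S_j>0$ is the size, and $L_j$ is a *label* with values in a Polish space. The label is seen on arrival and the size is seen on completion. Thus $L_j=S_j$ means that sizes are *known*, a constant label means that they are *hidden*, and other labels model noisy predictions. Put $\varrho^r_j=\lambda^r_jES_j$.

**Condition 2.1.** For each $j$, $ES_j^2<\infty$ and $\lambda_j^r\to\lambda_j>0$. Also $v^r\doteq r(C-K\varrho^r)\to v>0$.

Let $\mathcal F_t$ be generated by the observations up to time $t$ and by independent randomization. A policy chooses the rates at time $t$ as measurable functions of this information. The history depends on the size of a job still present only through the fact that this size exceeds the service it has received. Consequently:

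> **(P)** Given $\mathcal F_t$, the sizes of the jobs present are independent. A job with label $l$ and attained service $\beta$ has the law of $S$ given $L=l$ and $S>\beta$.

Let $Q^r_j(t)$ be the number of type $j$ jobs present, and fix $h>0$ in $\mathbb R^J$. The cost of a policy and the optimal cost are
$$J_E^r=\limsup_{T\to\infty}\frac1T\int_0^TE\,h\cdot Q^r(t)\,dt,\qquad V^r=\inf J^r_E .$$

The next definition summarizes what can be learned about a job. We drop the index $j$.

**Definition 2.2.** Let $\bar F_l(u)=P(S>u\mid L=l)$. For $x>0$, let $u_x(l)$ be the largest minimizer over $u\in[0,\infty]$ of
$$c_x(u)=\int_0^u\bar F_l(s)\,ds+x\bar F_l(u).$$
Put $u_0=0$, $u_\infty=\infty$ and $S^x=S\wedge u_x(L)$. The *effective size* of the job is $R=\inf\{x>0:S\le u_x(L)\}$.

In words, $u_x$ is the best point at which to abandon the job if abandoning it costs $x$. The variable $R$ is the largest reciprocal Gittins index that the job reaches. If sizes are known then $R=S$. Lemma 6.1 shows that in general $ER=ES$, and that
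$$\varphi(x)\doteq E[R;R>x]=E[S-S^x],\qquad E(R-x)^+=E\sup_{u\ge0}\Big\{\int_u^\infty\bar F_L(s)\,ds-x\bar F_L(u)\Big\}.\tag{2.1}$$

**Condition 2.3.** There are $p>1$ and $\kappa$ such that $\varphi_j(ux)\le\kappa u^{-p}\varphi_j(x)$ for all $j$ and all $u,x\ge1$.

Conditions 2.1 and 2.3 are assumed throughout. Define
$$\Phi_j^r(x)=r\lambda^r_j\varphi_j(x),\qquad x_j^r(a)=\inf\{x>0:\Phi^r_j(x)\le a\},\qquad s_j^r=x_j^r(1).$$
Let $s^r$ be the largest $s$ such that the columns $\{K_j:s^r_j\ge s\}$ span the column space of $K$.

Put $x_0=\frac14\min_jES_j$. For fixed $a>0$ we have $x^r_j(a)\to\operatorname{ess\,sup}R_j>x_0$. Condition 2.3 extends to $x\ge x_0$ with a larger constant, and so
$$x_j^r(a')\le\kappa\,(a/a')^{1/p}\,\big(x_j^r(a)\vee x_0\big)\quad(0<a'\le a),\qquad x_0<s_j^r\le\kappa r^{1/p}.\tag{2.2}$$

## 3. The Brownian Control Problem

Let $\nu_j^r$ be the image of the measure $h_js^rx^{-2}dx$ under $\Phi^r_j$. Thus $\nu^r_j[0,a]=h_js^r/x^r_j(a)$.

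**Condition 3.1.** As $r\to\infty$, each type $j$ falls into one of three sets.

- *Urgent*, $j\in\mathcal S^u$: $\nu_j^r[0,a]\to\infty$ for all $a>0$.
- *Free*, $j\in\mathcal S^f$: $\nu_j^r[0,a]\to0$ for all $a>0$.
- *Ordinary*, $j\in\mathcal S^o$: there is a measure $\nu_j$ on $[0,\infty)$, with $0<\nu_j[0,a]\le\kappa(1+a)^{1/p}$ for all $a>0$, such that $\nu^r_j[0,a]\to\nu_j[0,a]$ at every continuity point $a>0$.

By (2.2) and Helly's theorem, every subsequence has a further subsequence along which this condition holds.

Put $\mathcal S=\mathcal S^o\cup\mathcal S^f$, and let $K_{\mathcal S}$ and $K_f$ be the submatrices of $K$ with columns in $\mathcal S$ and $\mathcal S^f$. Since $\nu^r_j[0,1]=h_js^r/s^r_j$, the definition of $s^r$ gives
$$\operatorname{range}K_{\mathcal S}=\operatorname{range}K\ne\operatorname{range}K_f .\tag{3.1}$$
Fix an $\mathcal S\times J$ matrix $\Lambda$ with $K_{\mathcal S}\Lambda=K$ whose columns in $\mathcal S$ form the identity. Let $\Lambda_u$ consist of its remaining columns.

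**Definition 3.2.** Let $X$ be a driftless Brownian motion with covariance $\Sigma=\operatorname{Diag}(\lambda_jES_j^2)$, on some filtered probability space. An adapted, right continuous, $\mathbb R_+^J$-valued process $Z$ with left limits and $Z(0)=0$ is *admissible* if:

- $K(Z-X)+v\iota$ is nondecreasing;
- $Z_j\equiv0$ for urgent $j$;
- $\int_0^TE|Z(t)|\,dt=o(T^2)$.

The value $\Psi$ of the BCP is the infimum, over admissible $Z$, of
$$\limsup_{T\to\infty}\frac1T\int_0^T\sum_{j\in\mathcal S^o}\int E\,\Gamma^a(Z_j)(t)\,\nu_j(da)\,dt .\tag{3.2}$$

Here is the motivation. The process $Z_j$ is the scaled amount of type $j$ work. Work of effective size above $x$ arrives at scaled rate $a=\Phi_j^r(x)$, with negligible noise. Any faster growth of $Z_j$ must consist of smaller jobs, so their work is at least $\Gamma^a(Z_j)$. Integrating against $x^{-2}dx$ converts work into a number of jobs. If each $\nu_j$ is a point mass at $0$, then (3.2) is linear in $Z$ and we have the classical BCP.

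## 4. Control Policy and Convergence to the Optimal Cost

### 4.1. Resource Allocation Policy

A *table* consists of $\delta>0$, integers $m,n\ge1$, a vector $f_0\in\mathbb R^{\mathcal S}$, and maps
$$f_k:(\{1,\dots,m\}^J)^k\to\mathbb R^{\mathcal S},\qquad 1\le k\le n,$$
such that $K_{\mathcal S}f_k+v>0$ everywhere, for $0\le k\le n$. Fix a table, a number $\theta>1$ and a small $\epsilon_0>0$. Put $\ell=\log^2r$ and $t_k=k\delta r^2$.

**Definition 4.1.** The policy has four parts.

**Urgent types.** These are served FIFO. Type $j$ is allocated the rate $y_j=\varrho_j^r+\epsilon_0$ if its oldest job has been present for time at least $\ell$, and $y_j=\varrho^r_j-\epsilon_0$ otherwise.

**Order within the other types.** Put $x_k=x_0\theta^k$ for $k\le k_r$, where $k_r$ is the first index with $x_k\ge r$, and put $x_{k_r+1}=\infty$. A job with label $l$ and attained service $\beta$ is in class $\min\{k:\beta<u_{x_k}(l)\}$. The whole rate of the type goes to its lowest nonempty class, which is served FIFO.

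**Symbols.** At time $t_k$, give each job that arrived in $(t_{k-1},t_k]$ a value $S'$. This is its size if it has left, and otherwise an independent sample from the law in (P). Apply to the sum of these values over type $j$ the distribution function of the type $j$ work arriving in one period, randomizing at atoms in the usual way. Call the result $U_{j,k}$, and put $\omega_{j,k}=\lceil mU_{j,k}\rceil$.

**Rates of the other types.** Write $k=qn+i$ with $q\ge0$ and $1\le i\le n$. On $[t_k,t_{k+1})$ allocate
$$y_{\mathcal S}=\varrho^r_{\mathcal S}-\Lambda_u(y_u-\varrho_u^r)-r^{-1}f_i(\omega_{qn+1},\dots,\omega_k),\tag{4.1}$$
where the subscript $u$ selects the urgent coordinates. Before $t_1$ use $f_0$ in the last term. Rate allocated to an empty type is unused.

**Remark 4.2.** We have $Ky=C-r^{-1}(v^r+K_{\mathcal S}f_i)$, so the policy is feasible for large $r$. We choose $\epsilon_0$ so small that $y\ge\varrho^r/2$. All rates are within $O(\epsilon_0+1/r)$ of $\varrho^r$. Hence the results below remain true if we add capacity constraints that are slack in the limit. This covers polyhedral capacity regions such as that of an input-queued switch.

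### 4.2. Main Results

**Theorem 4.3.** *Under Conditions 2.1 and 2.3,*
$$0<\liminf_{r\to\infty}\frac{s^rV^r}{r}\le\limsup_{r\to\infty}\frac{s^rV^r}{r}<\infty .$$

**Theorem 4.4.** *Suppose that Condition 3.1 also holds. Then $0<\Psi<\infty$ and*
$$\lim_{r\to\infty}\frac{s^rV^r}{r}=\Psi .$$
*For every $\epsilon>0$ there are a table and a number $\theta>1$, neither depending on $r$, for which the policy of Definition 4.1 satisfies $\limsup_r s^rJ^r_E/r\le\Psi+\epsilon$.*

Letting $\epsilon\to0$ slowly with $r$ gives policies with $J^r_E/V^r\to1$. The proofs are completed in Section 10.

## 5. Verification of the Conditions and Examples

**Theorem 5.1.** *Suppose that each $R_j$ is bounded, or satisfies $P(R_j>ux)/P(R_j>x)\to0$ as $x\to\infty$ for every $u>1$. Suppose also that $s^r/s^r_j\to d_j\in[0,\infty]$. Then Conditions 2.3 and 3.1 hold. Type $j$ is urgent if $d_j=\infty$ and free if $d_j=0$, and otherwise $\nu_j$ is a point mass $h_jd_j$ at $0$.*

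*Proof.* For bounded $R$, Condition 2.3 is clear and $x^r(a)\to\operatorname{ess\,sup}R$. Otherwise the identity $\varphi(x)=xP(R>x)+\int_x^\infty P(R>y)\,dy$ shows that $\varphi(ux)/\varphi(x)\to0$ for $u>1$. Iterating with $u=2$ gives Condition 2.3. In both cases $x^r(a)/x^r(1)\to1$ for every $a>0$. ∎

**Example 5.2 (exponential sizes).** Let $S_j$ be exponential with rate $\mu_j$, and let $\Psi_0$ be the value of the classical BCP with running cost $\sum_jh_j\mu_jZ_j$. If sizes are hidden then $R_j=1/\mu_j$. If they are known then $s_j^r\sim\mu_j^{-1}\log r$. Therefore, in every network,
$$V^r\sim\Psi_0\,r\quad\text{(hidden sizes)},\qquad V^r\sim\Psi_0\,\frac{r}{\log r}\quad\text{(known sizes)}.$$
With local traffic and a nondecreasing workload cost function, $\Psi_0$ is the HGI cost of [6, 11], by minimality of the Skorohod map (see [4]). So knowledge of the sizes beats the HGI benchmark by exactly the factor $\log r$.

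**Example 5.3 (hidden sizes).** Suppose that $m_j^*=\sup_uE[S_j-u\mid S_j>u]$ is finite for each $j$, as it is for phase-type laws. By (2.1), $\operatorname{ess\,sup}R_j=m_j^*$. Hence $V^r/r$ converges to the value of the classical BCP with running cost $\sum_jh_jZ_j/m^*_j$. Under FIFO service the coefficients are $h_j/ES_j$ instead [4].

**Theorem 5.4.** *Suppose that $P(S_j>x)\sim c_jx^{-\alpha}$ with $c_j>0$ and $\alpha>2$. Put $\vartheta=1/(\alpha-1)$. Let $\Psi_\alpha$ be the value of the BCP in which all types are ordinary and $\nu_j[0,a]=h_j\,\big(a/(\vartheta\alpha\lambda_jc_j)\big)^\vartheta$. Then*
$$V^r\sim\Psi_\alpha\,r^{1-\vartheta}\quad\text{(known sizes)},\qquad V^r\sim\alpha^{\alpha\vartheta}\,\Psi_\alpha\,r^{1-\vartheta}\quad\text{(hidden sizes)}.$$

*Proof.* For known sizes, $\varphi_j(x)\sim\vartheta\alpha c_jx^{1-\alpha}$. So Condition 2.3 holds and $x^r_j(a)\sim(r\vartheta\alpha\lambda_jc_j/a)^\vartheta$. Now apply Theorem 4.4, noting that $\Psi$ is homogeneous of degree one in $\nu$.

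For hidden sizes, the expression in braces in (2.1) is negative on any bounded range of $u$ once $x$ is large. Hence
$$E(R_j-x)^+\sim c_j\sup_u\{\vartheta u^{1-\alpha}-xu^{-\alpha}\}=\vartheta\,\alpha^{-\alpha}c_jx^{1-\alpha}.$$
By the monotone density theorem, $P(R_j>x)\sim\alpha^{-\alpha}c_jx^{-\alpha}$. The first case applies with $c_j$ replaced by $\alpha^{-\alpha}c_j$. ∎

For one server and Pareto sizes, the factor $\alpha^{\alpha\vartheta}$ was found in [12].

**Example 5.5 (pooling gives the wrong order).** Take two resources, one local type at each, and one type that uses both. Let sizes be known. Suppose that the local types have bounded sizes and the third type has a power tail as above. Each resource taken alone, and each pooled combination of the two, has optimal cost of order $r^{1-\vartheta}$. But every basis of columns contains a local type. So $s^r$ is bounded, and $V^r$ is of order $r$. If one of the local types is given the same power tail, the order drops to $r^{1-\vartheta}$.

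**Example 5.6 (an explicit solution).** Suppose that each resource $i$ has one local type $j(i)$, whose column is the $i$-th unit vector, and that all other types are urgent. Then $Z_{j(i)}=(KZ)_i$, so $\Gamma^a(Z_{j(i)})\ge\Gamma^{a+v_i}((KX)_i)$. Equality holds for all $a$ when $Z_{j(i)}=\Gamma^{v_i}((KX)_i)$. With $\nu_j=0$ for free $j$, we get
$$\Psi=\sum_{i=1}^I\int\frac{(K\Sigma K')_{ii}}{2(v_i+a)}\,\nu_{j(i)}(da).$$

## 6. Some Properties of the Effective Size

In this section we fix a type and drop the indices $j$ and $r$.

**Lemma 6.1.** *The map $x\mapsto u_x(l)$ is nondecreasing and right continuous on $(0,\infty)$. Moreover $ER=ES$, $ES^x\le x$, and (2.1) holds.*

*Proof.* The function $c_x$ is lower semicontinuous on $[0,\infty]$, so it has a largest minimizer. For $x<y$ the difference $c_y-c_x$ is nonincreasing, which gives $u_x\le u_y$. If $u_y\downarrow u'$ as $y\downarrow x$, then lower semicontinuity shows that $u'$ minimizes $c_x$. Hence $u'=u_x$. It follows that $\{R>x\}=\{S>u_x(L)\}$.

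The function $x\mapsto\min c_x$ is concave, lies between $0$ and $x$, and has supergradient $\bar F_l(u_x)=P(R>x\mid l)$. It therefore equals $E[R\wedge x\mid l]$. Subtracting $xP(R>x\mid l)$ gives $E[S^x\mid l]=E[R;R\le x\mid l]\le x$.

Also $xP(R>x)\le E\,c_x(\infty)=ES$. So $R<\infty$ and $S^x\uparrow S$ a.s., and thus $ER=ES$. Both identities in (2.1) follow by subtraction. ∎

Let $W^x(t)$ be the sum of $(S^x-\beta)^+$ over the jobs present at time $t$, where $\beta$ is the attained service. Then $W^0=0$, and $W^\infty$ is the total work.

**Lemma 6.2.** *(a) Under any policy, if $0<z_1\le\dots\le z_k<z_{k+1}=\infty$, then*
$$EQ(t)\ge\sum_{i=1}^k\Big(\frac1{z_i}-\frac1{z_{i+1}}\Big)EW^{z_i}(t).$$
*(b) Under the policy of Definition 4.1, for a type in $\mathcal S$,*
$$EQ(t)\le\kappa\log r+\frac{EW^\infty(t)}{r}+\theta\sum_{k=1}^{k_r}\Big(\frac1{x_k}-\frac1{x_{k+1}}\Big)EW^{x_k}(t).$$

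*Proof.* Condition on $\mathcal F_t$, and consider a job present with attained service $\beta$. Let $0\le x\le y\le\infty$. By (P), its expected contribution to $W^y-W^x$ and the probability that $u_x<S\le u_y$ are, respectively,
$$w(x,y)=\frac1{\bar F_l(\beta)}\int_{\beta\vee u_x}^{\beta\vee u_y}\bar F_l(s)\,ds,\qquad q(x,y)=\frac{\bar F_l(\beta\vee u_x)-\bar F_l(\beta\vee u_y)}{\bar F_l(\beta)} .$$

For finite $y$, the inequality $c_y(u_y)\le c_y(\beta\vee u_x)$ gives $w(x,y)\le y\,q(x,y)$. (Both sides vanish if $\beta>u_y$.) Thus $\sum_iw(z_{i-1},z_i)/z_i\le1$, where $z_0=0$. Summing over jobs, and then summing by parts, proves (a).

If $x>0$ and $\beta\le u_x$, the inequality $c_x(u_x)\le c_x(u_y)$ gives $q(x,y)\le w(x,y)/x$. A job in a class $k\ge1$ that has not yet been served in that class has $\beta=u_{x_{k-1}}$. For such a job,
$$1=\sum_{i\ge k}q(x_{i-1},x_i)\le\sum_{i=1}^{k_r+1}\frac{w(x_{i-1},x_i)}{x_{i-1}} .$$
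Each class $k\ge1$ holds at most one other job, and $k_r\le\kappa\log r$. Class $0$ is a FIFO queue with load at most $\lambda^rx_0\le\varrho^r/4$, served at rate at least $\varrho^r/2$. By comparison with an M/G/1 queue, its mean length is bounded. Part (b) follows by summation, using $x_{k_r}\ge r$ and $x_i=\theta x_{i-1}$ for $i\le k_r$. ∎

## 7. Stationary Limits of Arbitrary Policies

From now on Condition 3.1 is assumed. Let $A_j^r(t)$ be the type $j$ work that has arrived by time $t$, and put
$$X^r(t)=r^{-1}\big(A^r(r^2t)-\varrho^rr^2t\big).$$
This centered Lévy process converges in law to $X$, and its covariance converges to $\Sigma$.

**Definition 7.1.** A *stationary control with mesh $\delta$ and cost at most $\gamma$* is a stationary sequence $(G_k,\xi_k)_{k\in\mathbb Z}$ in $\mathbb R^J\times\mathbb R^J$ with these properties.

1. $G_k$ is $N(0,\delta\Sigma)$ and independent of $(G_i,\xi_i)_{i<k}$.
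2. $K(\xi_k-G_k)\ge-v\delta$.
3. $\xi_k$ is integrable with mean zero, and $\xi_{j,k}=0$ for urgent $j$.
4. $\sum_{j\in\mathcal S^o}\int EM^a_{j,0}\,\nu_j(da)\le\gamma$, where $M_{j,k}^a=\sup_{i\ge0}[\xi_{j,k-i+1}+\dots+\xi_{j,k}-ai\delta]$.

**Proposition 7.2.** *Let $\gamma<\infty$. Suppose that either*

*(A) there are network policies with $s^rJ^r_E/r\to\gamma$ along a subsequence, or*

*(B) there are admissible processes $Z^r$ for the BCP whose costs converge to $\gamma$.*

*Then for every $\delta>0$ there is a stationary control with mesh $\delta$ and cost at most $\gamma$.*

*Proof.* Consider (A), and put $Z_j^r(t)=W_j^\infty(r^2t)/r$. Then $K(Z^r-X^r)+v^r\iota$ is nondecreasing. For every $z>0$,
$$EW_j^\infty(t)\le z\,EQ^r_j(t)+\lambda_j^rt\,E[S_j;S_j>z].$$
Hence $\int_0^TE|Z^r(t)|\,dt=o(T^2)$ for each fixed $r$. We can therefore choose $T_r\ge r$ so that
$$\frac1{T_r}\int_0^{T_r}E\,h\cdot Q^r(r^2t)\,dt\le J^r_E+\frac1r,\qquad\frac1{T_r}\int_{T_r-r}^{T_r}E|Z^r(t)|\,dt\le\frac1r .$$
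Let $\tau$ be independent and uniform on $[0,T_r]$. Extend the processes by zero to negative times. Let $\xi_k^r$ and $G^r_k$ be the increments of $Z^r$ and $X^r$ over $(\tau+(k-1)\delta,\tau+k\delta]$. By the choice of $T_r$,
$$E\xi_k^r\to0\quad\text{for each }k\le0.\tag{7.1}$$

*Step 1: the cost inequality.* For $a>0$ put $x=x_j^r(a)$ and $w^r_j(a)=EW_j^x(r^2\tau)/r$. Let $0<a_1<\dots<a_q$, and read $(a_0,a_1]$ as $[0,a_1]$. Lemma 6.2(a) gives
$$\sum_j\sum_{i=1}^q\nu_j^r(a_{i-1},a_i]\,w_j^r(a_i)\le\gamma+o(1).\tag{7.2}$$
In particular, $w_j^r(a)\to0$ for urgent $j$, and $\limsup_rw^r_j(a)\le\kappa_a<\infty$ for ordinary $j$.

The process $W_j^\infty-W_j^x$ increases only at arrivals, by the amounts $S-S^x$. Over a scaled interval of length $i\delta$, the scaled sum of these amounts has mean at most $ai\delta$, by (2.1). Its variance is at most $\lambda_j^ri\delta\,E(S_j-S_j^x)^2$. This tends to zero, because $0\le S_j-S_j^x\le S_j\in L^2$ and $E(S_j-S_j^x)\le a/(r\lambda^r_j)$. Thus, for each fixed $n$,
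$$w_j^r(a)\ge E\max_{0\le i\le n}\big[\xi^r_{j,-i+1}+\dots+\xi^r_{j,0}-ai\delta\big]-o(1).\tag{7.3}$$

*Step 2: tightness.* Take $n=1$ in (7.3) and use (7.1). We find that $\xi^r_{j,0}$ is bounded in $L^1$ for ordinary $j$. Letting $a\downarrow0$, we also find that it tends to $0$ in $L^1$ for urgent $j$. The vector $K(\xi_0^r-G_0^r)+v^r\delta$ is nonnegative, and its mean tends to $v\delta$. So $K_f\xi^r_{f,0}$ is bounded in $L^1$, where the subscript $f$ selects the free coordinates.

Replace each $\xi^r_{f,k}$ by its orthogonal projection on $(\ker K_f)^\perp$. This leaves $K\xi^r_k$ unchanged and makes $\xi_0^r$ bounded in $L^1$. A shift of the index changes the law of the sequence by $O(1/T_r)$ in total variation. The sequences are therefore tight, and any limit $(G_k,\xi_k)$ is stationary.

Properties 1 and 2 pass to the limit, and the urgent coordinates vanish. Fatou's lemma shows that $\xi_0$ is integrable and that $KE\xi_0\le0$. To get property 4, apply Fatou's lemma in (7.2) and (7.3), with continuity points $a_i$. Then let $n\to\infty$ and refine the partition. Monotone convergence applies because $a\mapsto M^a_{j,0}$ is nonincreasing and right continuous.

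*Step 3: the means.* Let $j$ be ordinary, and put $Y^r=\xi^r_{j,-n+1}+\dots+\xi^r_{j,0}-an\delta$. By (7.3), $\limsup E(Y^r)^+\le\kappa_a$. Then (7.1) gives $\limsup E(Y^r)^-\le\kappa_a+an\delta$. By Fatou's lemma,
$$-\kappa_a-an\delta\le nE\xi_{j,0}-an\delta\le\kappa_a .$$
Divide by $n$, let $n\to\infty$, and then let $a\downarrow0$. This gives $E\xi_{j,0}=0$. Consequently $K_fE\xi_{f,0}\le0$. Subtracting the mean from the free coordinates therefore preserves property 2, and it yields property 3.

In case (B) use the same argument with $X^r=X$, $v^r=v$, $\nu^r=\nu$ and $w^r_j(a)=E\,\Gamma^a(Z^r_j)(\tau)$. Here (7.3) is immediate, and so is (7.2) with the sum over ordinary $j$. ∎

## 8. Construction of the Table

For a process $f$, put
$$\langle f\rangle_a=\limsup_{T\to\infty}\frac1T\int_0^TE\,\Gamma^a(f)(t)\,dt .$$
We call $a$ the *drain*. For a sequence $e=(e_k)_{k\ge1}$ and a mesh $\delta$, put
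$$M^a_0(e)=0,\qquad M_k^a(e)=\big(M^a_{k-1}(e)+e_k-a\delta\big)^+,\qquad\langle e\rangle_a=\limsup_{N\to\infty}\frac1N\sum_{k\le N}EM_k^a(e).$$
Both brackets satisfy $\langle f+g\rangle_{a+a'}\le\langle f\rangle_a+\langle g\rangle_{a'}$.

Let $e^\downarrow$ be the continuous function that vanishes on $[0,\delta]$ and has slope $e_k/\delta$ on $[k\delta,(k+1)\delta]$. On that interval $\Gamma^a(e^\downarrow)$ is convex, with end values $M^a_{k-1}(e)$ and $M_k^a(e)$. Hence $\langle e^\downarrow\rangle_a\le\langle e\rangle_a$.

For $G\sim N(0,\delta\Sigma)$, the *symbol* of $G$ is the vector $\omega\in\{1,\dots,m\}^J$ that records in which of $m$ equally likely quantile intervals each coordinate lies. Put $g(\omega)=E[G\mid\omega]$ and $q_m=\delta^{-1}E|G-g(\omega)|^2$. Then $q_m$ does not depend on $\delta$, and $q_m\to0$ as $m\to\infty$.

**Proposition 8.1.** *Fix $c>1$, positive $b,\delta,\epsilon$, and $m\ge1$. Suppose that there is a stationary control with mesh $\delta/c^2$ and cost at most $\gamma$. Then there are $n$ and maps $F_i:(\{1,\dots,m\}^J)^i\to\mathbb R^{\mathcal S}$, $1\le i\le n$, with $K_{\mathcal S}F_i\ge-v\delta/c$ and the following property. For independent uniform symbols $\omega_k$ and $k=qn+i$, put*
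$$\zeta_k=\Lambda g(\omega_k)+F_i(\omega_{qn+1},\dots,\omega_k),\qquad\chi_j(a)=\langle\zeta_j\rangle_{a/c+3b(1+a)} .$$
*Then $\chi_j(0)<\infty$ for every $j\in\mathcal S$, and $\sum_{j\in\mathcal S^o}\int\chi_j\,d\nu_j\le c\gamma+\epsilon$.*

*Proof.* *Step 1: scaling and quantizing.* Multiply the control by $c$. Now $G_k\sim N(0,\delta\Sigma)$, and property 2 holds with $v/c$ in place of $v$. With $M^a$ computed at mesh $\delta$,
$$\sum_{j\in\mathcal S^o}\int EM_{j,0}^{a/c}\,\nu_j(da)\le c\gamma.\tag{8.1}$$
Let $\omega_k$ be the symbol of $G_k$, and replace $\xi_k$ by its conditional expectation given all the symbols. By property 1, the new $\xi_k$ depends only on $(\omega_i)_{i\le k}$. Jensen's inequality preserves (8.1). After dropping the urgent coordinates we have
$$K_{\mathcal S}\big(\xi_k-\Lambda g(\omega_k)\big)\ge-v\delta/c .$$
In particular, $K_{\mathcal S}\xi_k$ is bounded below by a constant.

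*Step 2: a bound on excursions.* For ordinary $j$ put $N_{j,k}=M^b_{j,k}$. This is integrable, by (8.1) and $\nu_j[0,cb]>0$. Call $j$ *exposed* if it uses a resource that no free type uses, and *covered* otherwise.

For such a resource $i$, the stationary sequence $Y_k=\sum_{j\in\mathcal S^o}K_{ij}N_{j,k}$ is integrable and satisfies $Y_{k+1}\ge Y_k-\kappa_0$ for a constant $\kappa_0>0$. If it exceeds $2z$ at some $k\le n$, it exceeds $z$ for at least $z/\kappa_0$ of the indices in $[1,n+z/\kappa_0]$. Thus
$$P\Big(\max_{1\le k\le n}Y_k>2z\Big)\le\Big(1+\frac{\kappa_0n}{z}\Big)P(Y_0>z).$$
Since $zP(Y_0>z)\to0$, the right side tends to zero when $z$ is a fixed multiple of $\sqrt n$. So we can choose $H_n=o(\sqrt n)$ such that the stopping time
$$\sigma=n\wedge\min\{k\ge1:N_{j,k}>H_n\text{ for some exposed }j\}$$
satisfies $P(\sigma<n)\to0$.

*Step 3: one block.* Let $\mathbf e_j$ be the $j$-th unit vector and $\mathbf 1_f$ the indicator vector of $\mathcal S^f$. Choose $\kappa_1$ so that $K_{\mathcal S}(\kappa_1\mathbf 1_f-\mathbf e_j)\ge0$ for every covered $j$. For $1\le k\le n$ define
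$$\eta_k=\begin{cases}\xi_k-\Lambda g(\omega_k),&k<\sigma,\\[2pt] \sum_{j\text{ covered}}N_{j,\sigma-1}\,(\kappa_1\mathbf 1_f-\mathbf e_j),&k=\sigma,\\[2pt] 0,&k>\sigma,\end{cases}\qquad\tilde\zeta_k=\Lambda g(\omega_k)+\eta_k .$$
Thus we follow the stationary control until $\sigma$, and then exchange the backlog of the covered types for work of the free types. Always $K_{\mathcal S}\eta_k\ge-v\delta/c$.

By stationarity and integrability, $EN_{j,\sigma-1}\le E\max_{0\le k<n}N_{j,k}=o(n)$. Since $E\xi_k=0$,
$$\Big|E\sum_{k<\sigma}\xi_k\Big|\le E|\xi_0|+\sum_{k\le n}E\big[|\xi_k|;\sigma<n\big]=o(n).$$
The terms with $k>\sigma$ have mean zero. Therefore
$$E\sum_{k\le n}\tilde\zeta_k=o(n).\tag{8.2}$$

*Step 4: repeating the block.* Concatenate independent copies of the block, each with its own symbols $(\omega_i)_{i\le0}$. Fix an ordinary $j$, and put $H=H_n+\max_\omega|\Lambda g(\omega)|$. Write $\tilde\zeta_j=e'+e''+e'''$, where within each block
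$$e''_k=H\,\mathbf 1_{\{k=\sigma\}},\qquad e'''_k=(\Lambda g(\omega_k))_j\,\mathbf 1_{\{k>\sigma\}} .$$

Suppose that the reflection of $e'$ with drain $a/c+b$ starts a block at zero. Before $\sigma$ it is at most $\min(M^{a/c}_{j,k},N_{j,k})$. At $\sigma$ it returns to zero. For exposed $j$ this is because it was at most $H_n$, and for covered $j$ it is because $N_{j,\sigma-1}$ is subtracted. It then stays at zero until the block ends. Hence
$$\langle e'\rangle_{a/c+b}\le EM^{a/c}_{j,0}.$$

Put $\bar a=b(1+a)$. Split $e''$ between odd and even blocks, with drain $\bar a/2$ for each part. If $n\ge2H/(b\delta)$, each impulse is drained before the next one of the same parity. It contributes at most $H^2/(\bar a\delta)$ to the sum over $k$. So $\langle e''\rangle_{\bar a}\le H^2/(n\delta\bar a)$.

Finally, $e'''$ is a martingale difference sequence, and Lemma A.1 gives $\langle e'''\rangle_{\bar a}\le\kappa P(\sigma<n)/\bar a$. Adding the three bounds, we get
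$$\langle\tilde\zeta_j\rangle_{a/c+3b(1+a)}\le EM^{a/c}_{j,0}+\frac{o(1)}{1+a}\qquad(n\to\infty),\tag{8.3}$$
uniformly in $a$. The function $1/(1+a)$ is $\nu_j$-integrable because $p>1$.

*Step 5: removing the artificial past.* Put $F_k=E[\eta_k\mid\omega_1,\dots,\omega_k]$. The constraint and (8.2) are preserved, and Jensen's inequality preserves (8.3). With (8.1), this gives the integral bound for large $n$. For large $n$ the block sums of each $\zeta_j$, $j\in\mathcal S$, are independent and bounded, with mean at most $bn\delta$. Lemma A.1 with mesh $n\delta$ then gives $\chi_j(0)<\infty$. ∎

Each $\chi_j$ is convex and nonincreasing, and it vanishes for large $a$ because $\zeta_j$ is bounded. In particular it is upper semicontinuous with compact support.

## 9. Cost Estimates for the Policy

Throughout this section the policy is that of Definition 4.1.

### 9.1. Urgent types

For urgent $j$, put $D^r_j(t)=r^{-1}\int_0^{r^2t}(y_j(s)-\varrho^r_j)\,ds$.

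**Lemma 9.1.** *For urgent $j$, $\sup_tEQ_j^r(t)\le\kappa\ell$. Given $a_0>0$, there is a sequence $\epsilon_r\to0$ such that, for all $a\ge a_0$,*
$$\big\langle\pm(D_j^r-X_j^r)\big\rangle_a\le\frac{\kappa\ell}{r}+\frac{\epsilon_r}{a}.$$

*Proof.* Drop the indices and work in unscaled time. Put $W=W^\infty$ and $\bar y=\varrho+\epsilon_0$. Let $W^*$ and $Q^*$ be the work and the length of a FIFO queue with the same input and speed $\bar y$. Then $EQ^*(t)$ is bounded, and the variables $W^*(t)$ are uniformly integrable in $t$ and $r$.

The jobs of age at least $\ell$ are served at rate $\bar y$ whenever there are any. Hence $Q(t)$ is at most $Q^*(t-\ell)$ plus the number of arrivals in $(t-\ell,t]$, which proves the first claim. Likewise,
$$W(t)\le W^*(t-\ell)+A(t)-A(t-\ell)\le W^*(t)+\bar y\ell .\tag{9.1}$$

Let $\mathcal I(t)$ be the capacity that was allocated to the type but not used by time $t$. Then $r(D-X)(t)=(\mathcal I-W)(r^2t)$. Since $\Gamma^a(W-\mathcal I)\le W$, the bound for $X-D$ follows from (9.1). For $D-X$, put $a'=a/(2r)$. It is enough to prove
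$$\langle-W\rangle_{a'}\le\kappa\ell+o(1)/a',\qquad\langle\mathcal I\rangle_{a'}\le\kappa\ell .$$

For the first bound, note that $\Gamma^{a'}(-W)(t)\le Y(t)\doteq\sup_{s\le t}[W(s)-a'(t-s)]$. The process $W$ decreases at rate at most $\bar y$. So for each level $z$, the set $\{Y>z\}$ is covered by the intervals of $\{W>z\}$, each stretched to the right by the factor $1\vee(\bar y/a')$. Integrating over $z>2\bar y\ell$ gives
$$\int_0^T(Y-2\bar y\ell)^+dt\le\Big(1\vee\frac{\bar y}{a'}\Big)\int_0^T(W-2\bar y\ell)^+dt .$$
By (9.1), $E(W-2\bar y\ell)^+\le E(W^*-\bar y\ell)^+=o(1)$, and the first bound follows.

For the second bound, suppose that the type is empty at a time $t\ge2\ell$. We claim that the event
$$B_t=\{A(t)-A(t-u)\le(\varrho-\epsilon_0)u\ \text{ for some }u\in[\ell,2\ell]\}$$
occurs. If the low rate was used throughout $(t-\ell,t]$, take $u=\ell$. Otherwise let $s$ be the last time at which the high rate was in use. The jobs that arrived after $s-\ell$ were untouched at time $s$, and they were all completed at the low rate by time $t$. So $u=t-s+\ell$ will do.

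For small $\vartheta>0$, the process $\exp\{-\vartheta A(u)+\vartheta(\varrho-\epsilon_0/2)u\}$ is a supermartingale. Hence $P(B_t)\le e^{-\vartheta\epsilon_0\ell/2}$, which is smaller than any power of $1/r$.

Up to an error $\kappa\ell$, the increments of $\mathcal I$ are bounded by $\varrho$ times the corresponding sums of the variables $\int_{i\ell}^{(i+1)\ell}\mathbf 1_{B_t}dt\le\ell$. These variables form three i.i.d. sequences, according to the value of $i$ modulo $3$. Their means and variances are smaller than any power of $1/r$, while $a'\ge a_0/(2r)$. Lemma A.1, applied to the three centered sequences, gives the second bound. ∎

### 9.2. The symbols

Put $\Delta X_k^r=X^r(k\delta)-X^r((k-1)\delta)$, and let $|Q^r|$ be the total number of jobs.

**Lemma 9.2.** *The symbols $\omega_k$ are independent and uniform, and $\Delta X^r_k-g(\omega_k)$ is a martingale difference sequence. If the long run average of $E|Q^r(t)|$ is $O(r)$, then*
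$$\limsup_{r\to\infty}\ \limsup_{N\to\infty}\frac1N\sum_{k\le N}E|\Delta X_k^r-g(\omega_k)|^2\le2\delta q_m .$$

*Proof.* Let $\mathcal H_k$ be generated by the observations and random draws up to time $t_k$, together with the sizes of all jobs that have arrived by then. Let $\Delta X'_k$ be $\Delta X_k^r$ computed from the values $S'$.

Condition on $\mathcal H_{k-1}$ and on the observations up to $t_k$. By (P), the vectors $(S)$ and $(S')$ for the jobs that arrived in $(t_{k-1},t_k]$ are then independent and have the same product law. Consequently $\Delta X_k'$, like $\Delta X^r_k$, is independent of $\mathcal H_{k-1}$, and the two have the same law. The first two claims follow.

The $U_{j,k}$ give the quantile coupling of $\Delta X'_k$ with a $N(0,\delta\Sigma)$ vector whose symbol is $\omega_k$. Since the laws and the variances converge, $E|\Delta X'_k-g(\omega_k)|^2\to\delta q_m$.

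The differences $S-S'$ are orthogonal, and they vanish for jobs that have left. Using $(S-S')^2\le S^2+S'^2$, we get, for every $z>0$,
$$E|\Delta X^r_k-\Delta X'_k|^2\le\frac{2z^2}{r^2}\,E|Q^r(t_k)|+2\delta\sum_j\lambda^r_jE[S_j^2;S_j>z].$$
For $t\le t_k$ we have $E|Q^r(t_k)|\le E|Q^r(t)|+\kappa(t_k-t)$. Averaging over $t\in[t_k-r^{3/2},t_k]$ shows that the long run average of $E|Q^r(t_k)|$ over $k$ is $O(r^{3/2})$. Now let $r\to\infty$ and then $z\to\infty$. ∎

### 9.3. The cost

**Proposition 9.3.** *Suppose that stationary controls with cost at most $\gamma<\infty$ exist for every mesh. Then:*

*(a) for every $\epsilon>0$ there are a table and $\theta>1$ with $\limsup_rs^rJ_E^r/r\le\gamma+\epsilon$;*

*(b) $\Psi\le\gamma$.*

*Proof.* Fix $c,\theta>1$. Choose $b>0$ with $7b\le1-1/c$ and $7bK_{\mathcal S}\mathbf 1<(1-1/c)v$. Given $\delta$, $m$ and $\epsilon'>0$, take the maps $F_i$ from Proposition 8.1, with $\epsilon'$ in place of $\epsilon$. Then
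$$f_0=-7b\mathbf 1,\qquad f_i=F_i/\delta-7b\mathbf 1$$
define a table. Let $F$ denote the sequence of values $F_i(\cdot)$ used at the successive review times.

Fix $j\in\mathcal S$ and $x\in\{x_1,\dots,x_{k_r},\infty\}$, and put $a=\Phi^r_j(x)$. Let $\mathcal E^x$ be the centered, diffusion scaled input process of the amounts $S-S^x$. Whenever $W^x_j>0$, it receives the whole rate $y_j$. So (4.1) gives
$$r^{-1}W^x_j(r^2\cdot)=\Gamma^{a+7b}\big(X_j^r+(\Lambda_uD^r)_j+F_j^\downarrow-\mathcal E^x\big).$$
The argument on the right equals
$$\zeta_j^\downarrow+\big(\Lambda(X^r-(\Delta X^r)^\downarrow)\big)_j+\big(\Lambda(\Delta X^r-g(\omega))\big)_j^\downarrow+\big(\Lambda_u(D^r-X^r_u)\big)_j-\mathcal E^x .\tag{9.2}$$
Give the first term the drain $a/c+3b(1+a)$, and each of the other four the drain $b(1+a)$. The total is at most $a+7b$. By Lemma 9.2, the first term contributes at most $\chi_j(a)$.

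Put $\psi_\varepsilon(a)=\varepsilon\wedge(1+a)^{-1}$. Lemmas A.1, A.2, 9.1 and 9.2 show that, with $\varepsilon=1$,
$$\limsup_{T\to\infty}\frac1T\int_0^T\frac{EW_j^x(t)}{r}\,dt\le\chi_j(a)+\kappa\psi_\varepsilon(a)+\frac{\kappa\ell}r.\tag{9.3}$$
Here $\kappa$ may depend on $b$, but not on $\delta$, $m$, $n$ or $x$.

We next convert (9.3) into a bound on the cost. Let $\bar\nu^r_j$ be the image under $\Phi^r_j$ of $h_js^rx^{-2}dx$ restricted to $[x_0,\infty)$. By (2.2),
$$\bar\nu_j^r[0,a]\le\kappa\,\nu_j^r[0,1]\,(1+a)^{1/p}.$$
For fixed $a$, the left side equals $\nu^r_j[0,a]$ for large $r$. The right side of (9.3) is nonincreasing in $a$, and $\Phi_j^r$ is nonincreasing in $x$. So the sum in Lemma 6.2(b) is bounded by the corresponding integral. Together with Lemma 9.1, this gives
$$\frac{s^rJ^r_E}{r}\le\theta\sum_{j\in\mathcal S}\int(\chi_j+\kappa\psi_\varepsilon)\,d\bar\nu_j^r+O\Big(\frac{s^r\ell}r\Big).$$
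The last term tends to zero by (2.2), and so do the integrals for free $j$. For ordinary $j$,
$$\int\psi_\varepsilon\,d\bar\nu^r_j\le\kappa\int_0^\varepsilon z^{-1/p}\,dz,\qquad\limsup_r\int\chi_j\,d\bar\nu^r_j\le\int\chi_j\,d\nu_j ,$$
where the second inequality uses upper semicontinuity and compact support. Whenever (9.3) holds with a given $\varepsilon$, we therefore have
$$\limsup_{r\to\infty}\frac{s^rJ_E^r}r\le\theta\big(c\gamma+\epsilon'+\kappa\varepsilon^{1-1/p}\big).\tag{9.4}$$

The case $\varepsilon=1$ shows that $J^r_E=O(r)$, so the last assertion of Lemma 9.2 is available. Now fix any $\varepsilon>0$. We check that (9.3) holds with this $\varepsilon$ if $\delta$ is small, $m$ is large, and then $r$ is large. It suffices to make each of the last four terms of (9.2) contribute at most $\varepsilon$, uniformly in $a$.

- For the second term, this is Lemma A.2 with drain $b$.
- The third term contributes at most $\kappa q_m+o(1)$, by Lemmas 9.2 and A.1.
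- The fourth term contributes $o(1)$, by Lemma 9.1.
- The fifth term contributes at most $\kappa E(S_j-S_j^x)^2/(1+a)$. This is $o(1)$ if $a>\sqrt r$. It is also $o(1)$ if $a\le\sqrt r$, since then $E(S_j-S_j^x)\le\kappa r^{-1/2}$ and $S_j\in L^2$.

Choose $c$ and $\theta$ close to $1$, then $b$, and then $\varepsilon$ and $\epsilon'$ small. Part (a) follows from (9.4).

For (b), drive the same table by the symbols of the increments of $X$. Put $Z_j\equiv0$ for urgent $j$, and
$$Z_j=\Gamma^{7b}\big((\Lambda X)_j+F_j^\downarrow\big),\qquad j\in\mathcal S.$$
Then $K(Z-X)+v\iota$ is nondecreasing, and $\Gamma^a(Z_j)=\Gamma^{a+7b}((\Lambda X)_j+F^\downarrow_j)$. Only the first three terms of (9.2) are present, so $\langle Z_j\rangle_a\le\chi_j(a)+\kappa\psi_\varepsilon(a)$. The case $a=0$ shows that $Z$ is admissible.

Since $F^\downarrow$ is Lipschitz, Lemma A.1 gives $E\,\Gamma^a(Z_j)(t)\le\kappa'/a$ for all $t$ and all large $a$. The time averages are thus dominated by a multiple of $1/(1+a)$, and we may take the $\limsup$ inside the integral in (3.2). This gives $\Psi\le c\gamma+\epsilon'+\kappa\varepsilon^{1-1/p}$, and (b) follows. ∎

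## 10. Proofs of Theorems 4.3 and 4.4

**Proof of Theorem 4.4.** Take $b>0$ with $bK_{\mathcal S}\mathbf 1\le v$. The process with $Z_j=\Gamma^b((\Lambda X)_j)$ for $j\in\mathcal S$, and $Z_j\equiv0$ otherwise, is admissible. By Lemma A.1 its cost is at most $\kappa\sum_j\int(a+b)^{-1}\nu_j(da)$. So $\Psi<\infty$.

Apply Proposition 7.2(B) with $\gamma=\Psi$, and then Proposition 9.3(a). This proves the assertion about the policy. It also shows that $\limsup_rs^rV^r/r\le\Psi$.

Now put $\gamma=\liminf_rs^rV^r/r$, which is finite. Apply Proposition 7.2(A) to nearly optimal policies, and then Proposition 9.3(b). This gives $\Psi\le\gamma$, so the limit exists and equals $\Psi$.

It remains to show that $\Psi>0$. Suppose that $\Psi=0$. Then for every $\delta$ there is a stationary control with cost zero. For ordinary $j$ we have $\nu_j[0,a]>0$ for all $a>0$, and so $\xi_{j,0}\le0$ a.s. As the mean is zero, $\xi_{j,0}=0$. Therefore
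$$U\doteq K_f\xi_{f,0}-KG_0+v\delta\ge0,\qquad EU=v\delta .$$
By (3.1) there is a vector $z$ orthogonal to the range of $K_f$ with $K'z\ne0$. Then $z\cdot KG_0=z\cdot(v\delta-U)$. The mean absolute value of the left side is a positive multiple of $\sqrt\delta$, while that of the right side is $O(\delta)$. This is impossible for small $\delta$. ∎

**Proof of Theorem 4.3.** Every subsequence has a further subsequence along which Condition 3.1 holds. Along it, Theorem 4.4 shows that $s^rV^r/r$ has a limit in $(0,\infty)$. ∎

## Appendix A. Estimates for Reflected Processes

The first lemma is a form of Kingman's inequality [13].

**Lemma A.1.** *Let $a>0$. If $(e_k)$ is a square integrable martingale difference sequence with $\limsup_NN^{-1}\sum_{k\le N}Ee_k^2\le\sigma^2\delta$, then $\langle e\rangle_a\le\sigma^2/(2a)$. If $f$ is a centered Lévy process with variance $\sigma^2$ per unit time, then $E\,\Gamma^a(f)(t)\le\sigma^2/(2a)$ for all $t$.*

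*Proof.* With $M_k=M^a_k(e)$, we have $2a\delta M_k\le(M_{k-1}+e_k)^2-M_k^2$. Take expectations and sum over $k$. If the $e_k$ are i.i.d., then $EM_k$ is nondecreasing, so the bound holds for every $k$. Refining the mesh gives the second claim. ∎

**Lemma A.2.** *Let $Y^r$ be a fixed linear combination of the coordinates of $X^r$, or of $X$. Let $\Delta Y^r$ be its sequence of increments with mesh $\delta$, and put $e^r=Y^r-(\Delta Y^r)^\downarrow$. Then $\langle e^r\rangle_a\le\kappa/a$, with $\kappa$ independent of $\delta$. For each $a>0$,*
$$\lim_{\delta\to0}\limsup_{r\to\infty}\langle e^r\rangle_a=0.$$

*Proof.* For the first claim, apply Lemma A.1 to $Y^r$ and to $-\Delta Y^r$, each with drain $a/2$.

Let $H_k$ be the supremum of $|Y^r(s)-Y^r((k-1)\delta)|$ over $s\in[(k-1)\delta,k\delta]$, and put $H_0=0$. On $[k\delta,(k+1)\delta)$ we have $|e^r|\le H_k+H_{k+1}$. For $t$ in this interval, it follows that
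$$\Gamma^a(e^r)(t)\le4\max_{0\le i\le k+1}\big[H_{k+1-i}-a\delta(i-2)^+/2\big].$$
For $u>0$, bound the maximum by $u$ plus the sum of the positive parts of the excesses over $u$. This gives
$$\langle e^r\rangle_a\le4\Big(u+3E(H_1-u)^++\frac{E[((H_1-u)^+)^2]}{a\delta}\Big).$$
The variables $Y^r(\delta)^2$ converge in law and their means converge, so they are uniformly integrable. By Doob's inequality, so are the variables $H_1^2$. As $r\to\infty$, the right side therefore converges to its value for Brownian motion. With $u=\delta^{1/4}$, that value tends to zero as $\delta\to0$. ∎
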